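\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Three Schwarz functions suffice]{Three Schwarz Functions Suffice:\\ Displacements and Holonomy\\ in the Space of Analytic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Every holomorphic map close to the identity near a circle is a composition of three Schwarz functions, hence a product of four reflections in nearby analytic curves. These numbers are optimal, and the result answers a question of Calini and Langer. Four reflections also suffice far from the identity, and every orientation-preserving analytic circle diffeomorphism is the holonomy of a geodesic quadrilateral in the space of analytic curves.
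\end{abstract}
\maketitle

\section{Introduction}

A regular analytic curve $\Gamma$ carries an anticonformal {\it reflection} $R_\Gamma$, whose complex conjugate is the {\it Schwarz function} of $\Gamma$. Calini and Langer \cite{CL1} showed that reflecting one curve in another makes the space $\Lambda$ of analytic curves a formal {\it symmetric space}, and they computed its canonical connection $\nabla$. In their model $\Lambda\simeq G/H$, the group $H$ consists of analytic circle diffeomorphisms, $G$ stands for the conformal maps defined near the circle, and the Schwarz functions are the transvections. The formalism does not determine the {\it displacements} or the {\it holonomy} of $\Lambda$. In particular, they ask in their Appendix I whether every holomorphic map near the identity is locally a product of pairs of reflections in curves near the base curve.

We show that it is, along the whole circle and with the least possible number of factors. Every such map is a composition of {\it three} Schwarz functions close to the identity, and hence a product of {\it four} reflections (Theorem~\ref{three}). The factors are holomorphic on an annulus independent of the map, and their distance from the identity is bounded by any power of that of the map below the critical exponent $1/2$. Thus the number of inversions needed for a general M\"obius transformation is enough in infinite dimensions as well.

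If the mirrors may move far away, no smallness is needed. Every orientation-preserving analytic diffeomorphism between analytic Jordan curves is a product of four reflections (Theorem~\ref{four}). It follows that the holonomy group of $\nabla$ is the full group of orientation-preserving analytic diffeomorphisms, and that geodesic quadrilaterals realize all of it (Theorem~\ref{hol}). We do not know whether three Schwarz functions suffice far from the identity, or whether the annulus in Theorem~\ref{three} can be taken almost as wide as the original one.

The difficulty in Theorem~\ref{three} is that composition of three Schwarz functions is not a submersion at the identity. Motion along the circle appears only at second order, as a Lie bracket. We solve the bracket equation with estimates that allow for rapid oscillation of the data, and then correct the resulting approximate factorization. Low frequencies are corrected by an ordinary differential equation. High frequencies are corrected by using the three reflections to push poles away from the annulus.

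We know of no earlier answer to the question. The sequel \cite{CL2} concerns normal forms for geodesics and the exponential map. Pairs of reflections at a common point are classified in \cite{Nakai} and \cite{AG}. Lotay and Pacini \cite{LP} study a connection on totally real submanifolds which, for plane curves, has the parallel transport described in \S5. For the absence of a group $G$ see \cite{Lempert}, and for its partially defined substitute see \cite{MP}. Three of our tools are borrowed: Newton iteration on shrinking domains from Kolmogorov and Arnold, pole pushing from the proof of Runge's theorem, and the torus attached to a map between disjoint curves from Arnold (see \cite{Arnold}, \cite{BG}).

In \S2 we state Theorem~\ref{three} and reduce it to nearly real maps. The bracket equation is solved in \S3, and the proof is completed in \S4. The global results are in \S5, which does not depend on \S\S3--4.

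\section{Compositions of Schwarz functions}

We work on the cylinder $\CC/2\pi\mathbb{Z}$, whose real axis is carried to the unit circle by $e^{iz}$. Functions are $2\pi$-periodic, and holomorphic maps differ from the identity by a periodic function. Juxtaposition of maps denotes composition. Let $\Sigma_s=\{|\Im z|<s\}$, let $|u|_s$ be the supremum of $|u|$ on $\Sigma_s$ (on $\RR$ if $s=0$), and let $\langle u\rangle$ be the mean of $u$ on $\RR$. Put $R(z)=\bar z$ and $\bar u=RuR$, and call $u$ {\it real} if $\bar u=u$. For vector fields we write
\[
[u,v]=uv'-u'v,\qquad F^*V=(V\circ F)/F',
\]
and $\exp V$ is the time-one flow of $V$.

The Schwarz function of $\Gamma=\gamma(\RR)$ is $S=\bar\gamma\gamma^{-1}$, and $R_\Gamma=RS$. It satisfies $\bar SS=\id$. Conversely, for $f$ near the identity and $\varphi=(\id+f)/2$,
\begin{equation}\label{average}
\bar\varphi f=\varphi+\tfrac12(\bar ff-\id),
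\end{equation}
so $\bar ff=\id$ implies that $f$ is the Schwarz function of $\varphi^{-1}(\RR)$. Inverses and {\it Hermitian conjugates} $\bar\varphi S\varphi^{-1}$ of Schwarz functions are Schwarz functions. Hermitian conjugation also preserves compositions of three of them:
\begin{equation}\label{herm}
\bar\varphi S_3S_2S_1\varphi^{-1}=(\bar\varphi S_3\varphi^{-1})(\varphi S_2\bar\varphi^{-1})(\bar\varphi S_1\varphi^{-1}).
\end{equation}

\begin{thm}\label{three}
Given $r>0$ and $0<\beta<1/2$, there are $r',\delta_0>0$ with the following property. If $f$ is holomorphic on $\Sigma_r$ and $\delta=|f-\id|_r\le\delta_0$, then
\[
f=S_3S_2S_1\quad\text{on }\Sigma_{r'},
\]
where the $S_j$ are Schwarz functions of closed analytic curves, holomorphic on $\Sigma_{2r'}$, with $|S_j-\id|_{2r'}\le\delta^\beta$. Hence
\[
f=R\,(RS_3)(R\bar S_2)(RS_1)
\]
is a product of four reflections in curves near $\RR$, and $Rf$ is a product of three. Two Schwarz functions, or two reflections, do not suffice, and no $\beta>1/2$ is possible.
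\end{thm}

The last sentence is seen from the rotation $f(z)=z+\delta$. A product of two reflections is a composition of two Schwarz functions. If $f=S_2S_1$, then $S_1f^{-1}=\bar S_2=\bar fS_1$, that is, $S_1(z-\delta)=S_1(z)+\delta$. Subtracting $z$ and averaging gives $\delta=0$. Next, $\bar SS=\id$ gives $\Re(S-\id)=O(|S-\id|_{2r'}^2)$ on $\RR$. Thus $f=S_3S_2S_1$ forces $\delta=O(\max|S_j-\id|_{2r'}^2)$.

\begin{rem}[Arcs]
Near a bounded segment of $\RR$ the question is much easier. Let $\tau(z)=z+i\epsilon$ with $\epsilon$ small and fixed, and let $f$ be sufficiently close to the identity. Cut $f\tau$ off to a small compactly supported perturbation $\tilde\tau$ of $\tau$. Interpolation across $0\le\Im z\le\epsilon$, continued by the dynamics, gives a quasiconformal $\Theta$ near the identity with $\tilde\tau\Theta=\Theta\tau$. Extend its Beltrami coefficient periodically from that strip, and solve with a map $\Psi$ that fixes $0$ and commutes with $\tau$. Then $\varphi=\Psi\Theta^{-1}$ is conformal near the segment, and $f=(\varphi^{-1}\bar\varphi)(\bar\varphi^{-1}\tau\varphi)\tau^{-1}$ there. This is a composition of three Schwarz functions.
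\end{rem}

Set $r_1=r/20$.

\begin{prop}[Nearly real form]\label{normal}
Fix an integer $K\ge1$. If $\delta$ is small and $f$ is not a Schwarz function, there is $\varphi=\id+O(\delta^{4/5})$ such that on $\Sigma_{r_1}$
\[
\bar\varphi f\varphi^{-1}=\id+a+w,
\]
where $a$ is real, $|a|_{r_1}\le1$, $\alpha:=|a|_0$ satisfies $0<\alpha=O(\delta)$, and $|w|_{r_1}\le\alpha^K$.
\end{prop}

\begin{proof}
First take $\varphi=(\id+f)/2$ and $D=(\bar ff-\id)/2\not\equiv0$. By \eqref{average}, $f_1=\bar\varphi f\varphi^{-1}$ equals $\id+w_1$ on $\Sigma_{r/2}$, with $w_1=D\circ\varphi^{-1}=O(\delta)$. Evaluating $\bar f_1f_1=\varphi\bar ff\varphi^{-1}$ at a real point gives $w_1+\overline{w_1}=2w_1+O(\delta|w_1|)$. So $\alpha_0=|w_1|_0$ is comparable to $|\Re w_1|_0$. The three lines theorem gives $|w_1|_{r/10}\le\alpha_0^{4/5}$.

Now let a map have the form $\id+a+ib$, with $a,b$ real and $O(\alpha_0^{4/5})$. On a slightly narrower strip, Hermitian conjugation by $\id+ib/2$ changes $a$ by $O(\alpha_0^{4/5}\sup|b|)$ and replaces $b$ by a function of that size. Do this $2K$ times, starting from $f_1$ and losing width $r/20$ in all. The total change in $a$ is $O(\alpha_0^{8/5})$, and the final $b$ is $O(\alpha_0^{8K/5})$.
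\end{proof}

By \eqref{herm}, it suffices to factor $f=\id+a+w$ as in the proposition.

\section{The bracket equation}

Put $N=\log(1/\alpha)$ and $\lambda=N^{-4}$. A small number $y\le\min(r_1/10,10^{-3})$ will be fixed in terms of $r$ and $\beta$, and then $K$ in terms of $r$ and $y$. Throughout, $\alpha$ is sufficiently small in terms of all of these. We first remove from $a$ an outer factor that records its local size.

\begin{lem}[The weight]\label{weight}
There are $C_1=C_1(r)$, $C_2=C_2(r,y)$ and $y_0\in[y,2y]$ with the following properties. On $\Sigma_{y_1}$, where $y_1=y_0+5\lambda$, we have $a=e^gA$ with $g,A$ real and holomorphic. With $\omega=|e^{g/2}|$ and $B=C_1yN$,
\[
\alpha^{C_2}\le\omega\le2e^B\alpha^{1/2},\qquad |g'|\le C_2N^3,\qquad |A|\le2 .
\]
On the {\rm band} $|\Im z-y_0|<5\lambda$ we have $|A|\ge1/2$. On $\RR$ we have $|A|\le1$ and $\langle\log|A|\rangle\ge-B$.
\end{lem}

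\begin{proof}
Apply the Poisson--Jensen inequality on the annulus $\Sigma_{r_1}$, at a real point where $|a|=\alpha$. It shows that $a$ has at most $C_1N$ zeros $z_k$ in $\Sigma_{r_1/2}$; we take $C_1\ge1/r_1$. On $\Sigma_{r_1/2}$, the function $-\log|a|$ is the Green potential of these zeros plus a nonnegative harmonic function. By Harnack's inequality, on $\Sigma_{r_1/4}$,
\[
-\log|a(z)|\le O(N)+\sum_k\log^+\frac1{|\Im(z-z_k)|}.
\]
Averaging over $\Im z\in[y,2y]$, we find $y_0$ at distance at least $2N^{-2}$ from all $\Im z_k$ such that $\log|a|=O(N)$ on $\Im z=y_0$. By Harnack's inequality the same bound holds for $|\Im z-y_0|\le N^{-2}$.

Solve the Dirichlet problem on $\Sigma_{y_0}$ with boundary data $\log|a|$. The solution is even in $\Im z$, so it equals $\Re g$ for a real periodic $g$. It is $O(N)$, and by the three lines theorem it is at most $(1-y_0/r_1)\log\alpha$. For $A=ae^{-g}$ we have $|A|\le1$ on $\Sigma_{y_0}$, with equality on the boundary. Odd reflection extends $\log|A|$ harmonically to $|\Im z-y_0|<N^{-2}$, with bound $O(N)$. This extends $g$, and gives $g'=O(N^3)$ on $\Sigma_{y_1}$ and $A'/A=O(N^3)$ on the band. The pointwise bounds follow. Finally, Jensen's formula gives
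\[
\langle\log|A|\rangle=-\tfrac12\sum_{z_k\in\Sigma_{y_0}}(y_0-|\Im z_k|)\ge-B.\qedhere
\]
\end{proof}

From now on, $X\lesssim Y$ means $|X|\le e^{CB}Y$ with an {\it absolute} constant $C$, for small $\alpha$. Powers of $N$ and constants depending on $r,y,K$ are $\lesssim1$. Only finitely many exponents $C$ will occur. Since $e^B=\alpha^{-C_1y}$, we can fix $y$ so that all these factors $e^{CB}$ are at most $\alpha^{-\epsilon_0}$, where $\epsilon_0=\min(1/100,\,1/4-\beta/2)$. Note that $\omega\lesssim\alpha^{1/2}$, and that $\omega$ varies by a factor at most $2$ on discs of radius $\lambda$. So Cauchy estimates apply to bounds weighted by powers of $\omega$.

\begin{prop}[Bracket equation]\label{bracket}
There are real holomorphic functions $p,q\lesssim\omega$ on $\Sigma_{y_1}$ with $[p,q]=2a$ and the following properties.

{\rm a)} On the band, $|p|\gtrsim\omega$, and $Q=q/p$ satisfies $Q\lesssim1$ and $|Q'|\gtrsim1$.

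{\rm b)} Let $\Omega=\{|\Im z|<Y(\Re z)\}$, where $y/2\le Y\le y_1$ and $|Y'|\le1$. For real holomorphic $b$ on $\Omega$, the equation $[v_1,q]+[p,v_3]=b$ has a real solution, linear in $b$, with $v_1,v_3\lesssim\omega\sup_\Omega|b/\omega^2|$.
\end{prop}

\begin{proof}
Let $C_0=6000$ and $t=4C_0B$. We seek a real $u$ with $|u|_{y_1}\le100t$, and a function $M$, such that $Ae^u/M^2$ has a periodic primitive. If $\langle Ae^u\rangle=0$ for some such $u$, take $M=1$. Otherwise $\langle Ae^u\rangle$ has one sign on this convex set of functions $u$. Since the sign of $A$ does not affect the existence of a primitive, we may assume in this search that the mean is positive.

{\it A lower bound.} Let $u=U+u_0$, where $U$ is a real trigonometric polynomial of degree at most $2$ with $|U|_0\le T\le42t$, and $u_0$ is real with $|u_0|_{y_1}\le2$. We claim that
\begin{equation}\label{lower}
\langle Ae^u\rangle\ge\exp\bigl(\max_\RR U-T/50-C_0B\bigr).
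\end{equation}
Put $\Phi=Ae^u$. Positivity for the weight $u+\log(1-\Phi/(2|\Phi|_{y_1}))$ gives
\[
\langle\Phi\rangle\ge\langle\Phi^2\rangle/(2|\Phi|_{y_1}).
\]
Bernstein's inequality gives $|U'|_0\le2T$ and $|U'|_{y_1}\le3T$. Hence $|\Phi|_{y_1}\le2\exp(\max U+3y_1T+2)$. On an interval of length $\ell=1/400$ about a maximum of $U$, we have $U\ge\max U-2\ell T$. By Lemma~\ref{weight} and Jensen's inequality, the average of $A^2$ on this interval is at least $e^{-4\pi B/\ell}$. Together these prove \eqref{lower}.

{\it Two equal maxima.} Let $U_s=t\cos2z+s\cos z$, $|s|\le t$. By \eqref{lower}, $\max_\RR Ae^{U_s}\ge e^{|s|+t/2}$. Outside the two intervals $J_1=[-\pi/4,\pi/4]$ and $J_2=J_1+\pi$ we have $Ae^{U_s}\le e^{|s|}$. The same bound holds on $J_2$ when $s=t$, and on $J_1$ when $s=-t$. By continuity, for some $s$ the global maximum $\mu$ of $Ae^{U_s}$ is attained at points $x_1\in J_1$ and $x_2\in J_2$. In particular $A(x_j)\ge e^{-2t}$.

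{\it Removing the period.} Put $M_j=\sin\frac12(z-x_j)$, $M=M_1M_2$, and
\[
u_\tau=U_s+\tau M^2+\log(M_1^2+M_2^2),\qquad 0\le\tau\le40t .
\]
The logarithm is bounded by $2$ on $\Sigma_{y_1}$, and $1/4\le\max_\RR M^2\le1$. We have
\[
\frac{Ae^{u_\tau}}{M^2}=\bigl(Ae^{U_s+\tau M^2}-\mu\bigr)\bigl(M_1^{-2}+M_2^{-2}\bigr)+\mu\bigl(M_1^{-2}+M_2^{-2}\bigr).
\]
The last term is the derivative of $-2\mu\sum_j\cot\frac12(z-x_j)$. The first is holomorphic, because its first factor vanishes to second order at $x_1$ and $x_2$. Let $P(\tau)$ be the mean of the first term. Then $P(0)\le0$, and integrating along $\Im z=y_0$ gives $P(0)\ge-e^{4t}$. By \eqref{lower},
\[
P'(\tau)=\langle Ae^{u_\tau}\rangle\ge e^{\tau/5-3t}.
\]
Hence $P(40t)>0$, and we take $u=u_\tau$ at a zero of $P$.

In either case $Ae^u/M^2=Q'$, where $Q$ is real and periodic and $QM\lesssim1$ is holomorphic. Put $p=\sqrt2\,e^{(g-u)/2}M$ and $q=Qp$. Then $[p,q]=p^2Q'=2a$, and a) follows from Lemma~\ref{weight}.

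For b), try $v_1=\psi p$ and $v_3=\psi q+\chi p$. The equation becomes
\[
2A\psi+e^{-u}M^2\chi'=\tilde b,\qquad \tilde b=be^{-g}/2 .
\]
Let $\psi_0$ be a real trigonometric polynomial of degree at most $2$, chosen linearly and boundedly, that agrees with $\tilde b/(2A)$ to first order at $x_1$ and $x_2$. If $M=1$, take $\psi_0=0$. For $\psi=\psi_0+cAe^{-u}M^2$ we need
\[
\chi'=e^u(\tilde b-2A\psi_0)/M^2-2cA^2 .
\]
The right side is holomorphic, and one real constant $c$ makes its mean zero. The bounds follow from $|A(x_j)|\gtrsim1$, $\langle A^2\rangle\ge e^{-2B}$ and the maximum principle.
\end{proof}

Next we choose a boundary curve to which the fields $ip$ and $iq$ are never both tangent.

\begin{lem}[A transverse boundary]\label{trans}
There are $\eta_0\gtrsim1$ and
\[
Y(x)=y_0+\lambda(t_0+t_1\cos x+t_2\sin x),\qquad |t_i|\le1,
\]
such that, with $\theta=1-iY'(x)$, we have $|\Re(p\theta)|+|\Re(q\theta)|\ge\eta_0\omega$ at every point $x+iY(x)$.
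\end{lem}

\begin{proof}
Along the curve put $Z_1=\Re(p\theta)/|p|$, $Z_2=\Im Q$ and $Z=\max(|Z_1|,|Z_2|)$. Since $\Re(q\theta)=\Re Q\,\Re(p\theta)-\Im Q\,\Im(p\theta)$, Proposition~\ref{bracket}a) shows that it suffices to arrange $Z\gtrsim1$.

Choose $L_0\lesssim1$, with $L_0\ge\lambda^{-1}$, that bounds $|Q'|^{-1}$ and $|Q''|$ on $|\Im z-y_0|\le4\lambda$, and also the Lipschitz constant of $Z$ in $x$. Put $\epsilon=L_0^{-7}$. On a square of side $L_0^{-2}/4$, some fixed directional derivative of $\Im Q$ is at least $1/(2L_0)$. Hence the part of $|\Im z-y_0|\le3\lambda$ where $|\Im Q|<2\epsilon$ has area $O(L_0^3\epsilon)$.

Choose $(t_0,t_1,t_2)$ uniformly at random. For fixed $x$, the pair $(Y(x),Y'(x))$ has density $O(\lambda^{-2})$. Given $Y(x)$, the condition $|Z_1|<2\epsilon$ confines $Y'(x)$ to a set of length $O(\epsilon)$. So the expected length of $\{x:Z<2\epsilon\}$ is $O(L_0^5\epsilon^2)$. If $Z<\epsilon$ somewhere, this length is at least $\epsilon/L_0$. That event therefore has probability $O(L_0^6\epsilon)<1$.
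\end{proof}

Define
\[
c_0=c_3=(q-p)/3,\quad c_1=c_0+p,\quad c_2=c_0-q,\quad n_j=c_{j-1}+c_j .
\]
Then
\begin{equation}\label{nj}
n_1+n_2+n_3=0,\qquad n_1-n_2=q,\qquad n_3-n_2=-p .
\end{equation}
Let $H(z)=|\Im z|-Y(\Re z)$ and $\Omega_s=\{H<s\}$. Choose $1\le L\lesssim1$ with $|c_j'|\le L\omega$ on $\Sigma_{y_0+4\lambda}$. By \eqref{nj} and Lemma~\ref{trans}, there are $\eta\gtrsim1$ and $h\gtrsim1$, with $h\le\min(\lambda/10,\eta/(100L))$, such that
\begin{equation}\label{collar}
\max_j\Re(n_j\theta)\ge2\eta\omega,\qquad \min_j\Re(n_j\theta)\le-2\eta\omega
\end{equation}
wherever $\Im z>0$ and $0\le H\le6h$. Here $\theta=1-iY'(\Re z)$.

\section{Chains and their correction}

We shall correct the partial compositions of the Schwarz functions, since these all have the same domain.

\begin{defn}
A {\it chain} on $\Omega_s$ consists of holomorphic maps $F_0=\exp(ic_0),F_1,F_2,F_3$, with $|F_j-\id|$ and $|F_j'-1|$ at most $\alpha^{1/4}$, such that each $T_j=F_{j-1}^{-1}RF_j$ is an involution near $\RR$. It is {\it adapted} if $|F_j-\id-ic_j|\le\alpha^{1/4}\omega$. Its {\it defect} is
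\[
E=(f\circ F_0-F_3)/F_3'.
\]
A holomorphic vector field $X$ is {\it $j$-odd} if $T_j^*X=-X$ near $\RR$.
\end{defn}

The condition on $T_j$ says that $S_j=F_jF_{j-1}^{-1}$ is a Schwarz function. Thus a chain with zero defect gives $f=S_3S_2S_1$. Since $T_j^*F_{j-1}^*V=F_j^*\bar V$, every field
\[
X_j^F[V]=F_{j-1}^*V-F_j^*\bar V
\]
is $j$-odd. Given $j$-odd fields $X_j$, put
\begin{equation}\label{update}
F_j^+=F_j\exp X_j\cdots\exp X_1 .
\end{equation}
Then $T_j^+$ is conjugate to $T_j\exp X_j$, which is an involution. If $|X_j|\le m\le\sigma/10$ on a disc of radius $\sigma$ in the domain, Taylor's formula gives, at its center,
\begin{equation}\label{newton}
F_j^+-F_j=O(m),\qquad |E^+|=O\Bigl(\bigl|E-\sum X_j\bigr|+m^2/\sigma\Bigr).
\end{equation}
We use two norms: $\|E\|_s=\sup_{\Omega_s}|E/\omega^2|$ and $|E|_{(s)}=\sup_{\Omega_s}|E|$.

\begin{lem}[Correction with a fixed loss of width]\label{low}
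Let $F$ be an adapted chain on $\Omega_s$, $h\le s\le6h$, and let $\sigma$ be a fixed fraction of $h$. For holomorphic $E$ on $\Omega_s$ there are real $v_j\lesssim\omega\|E\|_s$, depending real-linearly on $E$, with
\[
\Bigl\|E-\sum_jX_j^F[iv_j]\Bigr\|_{s-\sigma}\le\alpha^{1/5}\|E\|_s .
\]
\end{lem}

\begin{proof}
Write $E=b_1+ib_2$ with $b_1,b_2$ real. Solve $[v_1,q]+[p,v_3]=b_1$ by Proposition~\ref{bracket}b), and put $v_2=b_2/2-v_1-v_3$. Up to errors $\lesssim\alpha^{1/4}\omega^2\|E\|_s$, we have $F_k^*v_j=v_j+[ic_k,v_j]$, and hence $X_j^F[iv_j]=2iv_j-[n_j,v_j]$. By \eqref{nj}, the sum of the latter expressions is $ib_2+b_1-[n_2,b_2]/2$. The last term is $\lesssim\omega^3\|E\|_s$.
\end{proof}

\begin{prop}[An accurate chain]\label{accurate}
If $K\ge2C_2+1$, there is an adapted chain $G$ on $\Omega_{5h}$ with $G_j-\id\lesssim\omega$ and defect at most $\alpha^K$.
\end{prop}

\begin{proof}
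Start on $\Omega_{6h}$ with $F_j=\exp(ik_j)F_{j-1}$, where $(k_1,k_2,k_3)=(p,-p-q,q)$. Each $\exp(ik_j)$ is a Schwarz function, and $F_j-\id-ic_j\lesssim\omega^2$. Expansion to second order gives
\[
\exp(ik_3)\exp(ik_2)\exp(ik_1)-\id-\tfrac12[p,q]\lesssim\omega^3 .
\]
Since $[p,q]=2a$ and $|w|\le\alpha^K$, the defect satisfies $\|E\|_{6h}\lesssim\alpha^{1/2}$.

Apply Lemma~\ref{low} and \eqref{update} a total of $6K$ times, with $\sigma=h/(18K)$, losing $3\sigma$ each time. By \eqref{newton}, the new norm of the defect is at most $O(\alpha^{1/5}\|E\|)$ plus a term $\lesssim\|E\|^2$. So it is at most $\alpha^{1/6}\|E\|$. The total change in $F_j$ is $\lesssim\alpha^{1/2}\omega$, and so the chain stays adapted.
\end{proof}

Lemma~\ref{low} cannot be iterated indefinitely. The next result solves the linearized equation exactly.

\begin{prop}[The linearized equation]\label{linear}
There is $\nu=\nu(r,y)$, independent of $K$, with the following property. Let $0<s\le h$, and let $F$ be a chain, holomorphic near $\overline{\Omega}_s$ and within $\alpha^\nu$ of $G$ in $C^2(\overline{\Omega}_s)$. Every $E$ that is holomorphic on $\Omega_s$ and continuous on $\overline{\Omega}_s$ is a sum $X_1+X_2+X_3$ of holomorphic fields on $\Omega_s$, with $X_j$ being $j$-odd for $F$, and
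\[
|X_j|_{(s-\sigma)}\le\alpha^{-\nu}\sigma^{-1}|E|_{(s)}\qquad(0<\sigma\le s).
\]
\end{prop}

\begin{proof}
Call a quantity {\it moderate} if it is at most $\alpha^{-C}$, with $C$ depending only on $r$ and $y$. We take $\nu$ large compared with these exponents. Let $\kappa_\zeta(z)=\frac12\cot\frac12(z-\zeta)$ and $d=\eta\alpha^{C_2}/2$, so that $1/d$ is moderate.

Let $\Phi$ be one of the $F_j$ on $\overline{\Omega}_s$, or one of the $G_j$ on $\overline{\Omega}_{4h}$. Then $\Phi'-1$ and $\Phi''$ are $O(\alpha^{1/4})$. For $\zeta$ in the same closed domain, Taylor expansion at $\zeta$ gives
\begin{equation}\label{pole}
\Phi^*\kappa_{\Phi(\zeta)}=\Phi'(\zeta)^{-2}\kappa_\zeta+O(\alpha^{1/4}).
\end{equation}
The remainder is holomorphic, and its bound is uniform up to the boundary.

{\it Step 1: one push.} For $0\le H(\zeta)\le3h$ put $\zeta'=G_j^{-1}RG_{j-1}(\zeta)$. Since $G$ is adapted,
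\[
\overline{\zeta'}=\zeta+in_j(\zeta)+O(\alpha^{1/4}\omega(\zeta)).
\]
Up to an error $O(\alpha^{1/4}\omega)$, the increment $H(\zeta')-H(\zeta)$ is therefore $\Re(n_j(\zeta)\theta)$ if $\Im\zeta>0$, and $-\Re(n_j(\bar\zeta)\theta)$ if $\Im\zeta<0$. By \eqref{collar}, some $j$ satisfies
\begin{equation}\label{gain}
H(\zeta')\ge H(\zeta)+\eta\omega(\zeta)\ge H(\zeta)+2d .
\end{equation}
Take the least such $j$. For $c\in\CC$ and $V=cG_{j-1}'(\zeta)^2\kappa_{G_{j-1}(\zeta)}$, formula \eqref{pole} gives
\begin{equation}\label{push}
c\kappa_\zeta=X_j^G[V]+c'\kappa_{\zeta'}+O(|c|)\quad\text{on }\Omega_{4h},
\end{equation}
with a holomorphic remainder. Since $|G_k'-1|\le2L\omega$,
\[
|c'|=|c|\,|G_{j-1}'(\zeta)|^2/|G_j'(\zeta')|^2\le|c|\,e^{20L\omega(\zeta)} .
\]

{\it Step 2: a pole away from the boundary.} Suppose $s+d\le H(\zeta)\le2h$. Repeat \eqref{push} until the pole reaches $H\ge3h$. By \eqref{gain}, the number of steps is moderate, and the values of $\omega$ at the successive poles sum to at most $4h/\eta$. The coefficient therefore grows by at most $e^{80Lh/\eta}\le e$. Thus $c\kappa_\zeta$ is a sum of fields $X_j^G[V]$ and a remainder that is holomorphic on $\Omega_{2h}$ and bounded there by a moderate multiple of $|c|$.

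Apply Lemma~\ref{low} repeatedly to this remainder, using the chain $G$ and losing width $h/2$ in all. A number of applications depending only on $r$ and $y$ reduces it to $O(\alpha|c|)$. We obtain
\[
c\kappa_\zeta=\sum_jX_j^G[V_j]+O(\alpha|c|)\quad\text{on }\overline{\Omega}_s .
\]
Here $V_j$ and $\bar V_j$ are holomorphic, and bounded by moderate multiples of $|c|$, within distance $d/4$ of $G_{j-1}(\Omega_s)$ and $G_j(\Omega_s)$ respectively. For large $\nu$ we may therefore replace $G$ by $F$ in this formula.

{\it Step 3: a pole on the boundary.} Let $\zeta\in\partial\Omega_s$, choose $j$ by \eqref{gain}, and put $V=cF_{j-1}'(\zeta)^2\kappa_{F_{j-1}(\zeta)}$. By \eqref{pole}, $F_{j-1}^*V=c\kappa_\zeta+O(\alpha^{1/4}|c|)$. The pole of $\bar V$ is $G_j(\zeta'')$ with $\zeta''=\zeta'+O(\alpha^\nu)$, so $H(\zeta'')\ge s+d$. For large $\nu$ it follows that, on $\overline{\Omega}_s$,
\[
F_j^*\bar V=G_j^*\bar V+O(\alpha|c|)=c''\kappa_{\zeta''}+O(\alpha^{1/4}|c|),\qquad |c''|\le2|c| .
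\]
Apply Step 2 to $c''\kappa_{\zeta''}$. Then $c\kappa_\zeta$ is a sum of odd fields for $F$ and a remainder. The fields are holomorphic on $\Omega_s$ and bounded on $\Omega_{s-\sigma}$ by a moderate multiple of $|c|/\sigma$. The remainder is holomorphic on $\Omega_s$, continuous on its closure, and $O(\alpha^{1/4}|c|)$.

{\it Step 4: superposition.} The decomposition is real-linear in $c$ and measurable in $\zeta$. Insert it in Cauchy's formula
\[
E=-\frac1{2\pi i}\int_{\partial\Omega_s}E(\zeta)\,\kappa_\zeta\,d\zeta .
\]
This writes $E$ as a sum of odd fields with the required kind of bound, plus a remainder $E_1$ in the same class as $E$, with $|E_1|_{(s)}\le\frac12|E|_{(s)}$. Repeat with $E_1$, and sum the geometric series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Fix an integer $K\ge\max(2\nu+4,\,2C_2+1)$. Put $s_0=h$, $\sigma_n=2^{-n}h/8$ and $s_{n+1}=s_n-3\sigma_n$. Starting from $G$, apply Proposition~\ref{linear} to the defect on $\Omega_{s_n}$, and update the chain by \eqref{update}. Let $e_n$ be the supremum of the $n$th defect on $\Omega_{s_n}$. By \eqref{newton} and Cauchy estimates,
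\[
e_{n+1}=O(\alpha^{-2\nu}\sigma_n^{-3}e_n^2),
\]
and the change of the chain in $C^2(\overline{\Omega}_{s_{n+1}})$ is $O(\alpha^{-\nu}\sigma_n^{-3}e_n)$. Since $h\ge\alpha$ and $e_0\le\alpha^K$, induction gives $e_n\le16^{-n}\alpha^K$. The total change in $C^2$ is then $O(\alpha^{K-\nu-3})\le\alpha^\nu$, so Proposition~\ref{linear} applies at every step.

The chains converge on $\Omega_0\supset\Sigma_{3y/4}$ to a chain with zero defect. Its Schwarz functions are holomorphic on $\Sigma_{y/2}$ and satisfy $S_j-\id\lesssim\alpha^{1/2}$. Undo the Hermitian conjugation of Proposition~\ref{normal} by \eqref{herm}. The resulting factors are within $O(\delta^{1/2-\epsilon_0})\le\delta^\beta$ of the identity on $\Sigma_{y/3}$. The theorem follows with $r'=y/6$.
\end{proof}

\section{Geodesic quadrilaterals and the holonomy of $\nabla$}

We now work on the Riemann sphere and release the notation of \S\S3--4. Two disjoint analytic Jordan curves bound an annulus that is conformally round. Schwarzian reflection in its core curve exchanges the two boundary curves and extends across them. We call this the {\it reflection between} the two curves.

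\begin{thm}\label{four}
Let $f:C\to C'$ be an orientation-preserving analytic diffeomorphism between analytic Jordan curves in $\CC$. There are analytic Jordan curves $C=C_0,C_1,\dots,C_4=C'$ on the sphere, with consecutive curves disjoint, such that near $C$
\[
f=R_4R_3R_2R_1,
\]
where $R_j$ is the reflection between $C_{j-1}$ and $C_j$.
\end{thm}

The number four is again least possible. It must be even, and when $C'=C$ a sequence of length two gives only the identity.

\begin{lem}[Real multipliers]\label{realmult}
Let $k:C\to\tilde C$ be an analytic diffeomorphism between disjoint analytic Jordan curves. Suppose that a conformal map $\psi$, defined near the closed annulus between them, satisfies $\psi k=\mu\psi$ on $C$ with $\mu>0$. Suppose also that $\psi(C)$ surrounds $0$ and lies in $\{\varrho\le|w|\le\vartheta\varrho\}$, where $\mu\vartheta^4<1$. Then $k$ is the product of the reflections between $C$ and $C_1$ and between $C_1$ and $\tilde C$, for some curve $C_1$.
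\end{lem}

\begin{proof}
Scale so that $\varrho=1$. The inversion $w\mapsto\mu^{1/2}/\bar w$ takes $\psi(C)$ to a curve lying strictly between $\psi(C)$ and $\mu\psi(C)$. The inversion $w\mapsto\mu^{3/2}/\bar w$ takes this curve to $\mu\psi(C)$. Their product is $w\mapsto\mu w$. Pull back by $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{four}]
We may assume $f\ne\id$. We shall contract $C$ and $C'$ onto the same small curve, by maps that differ by $f$ and that both have positive multipliers.

Let $D,D'$ be the exteriors of $C,C'$. Distinct analytic Jordan curves meet in a finite set. So, after replacing $f$ by $f^{-1}$ if necessary, there is a point $z_0\in C'$ such that $\zeta_0=f^{-1}(z_0)\ne z_0$ and $D\cap D'$ contains the $D'$-side of a neighborhood of $z_0$. Choose a short arc $z_t\in D\cap D'$, $0<t\le t_0$, tending to $z_0$ as $t\to0$, and put $\zeta_t=f^{-1}(z_t)$. Let $\tilde f:\overline D\to\overline{D'}$ be a smooth diffeomorphism that agrees with the holomorphic extension of $f$ outside a compact set $\mathcal K\subset D$.

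Map $D$ conformally onto $\{|w-1|<1\}$ by $\Phi$, with $\Phi(\zeta_0)=0$, and set
\[
G_t=(\Phi+t)^{1+i/2}.
\]
The power $w^{1+i/2}$ is univalent on the right half-plane, so $G_t$ is univalent near $\overline D$. As $t\to0$, a continuous branch of
\[
\arg G_t'(\zeta_t)=\tfrac12\log|\Phi(\zeta_t)+t|+O(1)
\]
tends to $-\infty$, while $\arg G_t'(z_t)$ stays bounded. For small $t_0$, the values $|G_t-G_t(\zeta_t)|$ on $\mathcal K$ are bounded above and below independently of $t$.

Let $t$ range over $I=[t_1,t_0]$, and let $\lambda>0$ be small depending on $I$. Define
\[
g=z_t+\lambda\,\frac{G_t-G_t(z_t)}{G_t'(z_t)},\qquad k=g\tilde f^{-1},\qquad C_2=g(C).
\]
The common image $g(D)=k(D')$ lies within $O(\lambda)$ of $z_t$. The map $k$ is holomorphic on a disc about $z_t$ whose radius is independent of $\lambda$. It has an attracting fixed point $z_*=z_t+O(\lambda)$, with multiplier
\[
\mu_0=\lambda\,\frac{G_t'(\zeta_t)\,(f^{-1})'(z_t)}{G_t'(z_t)}\,(1+O(\lambda)).
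\]
Let $\varphi$ be its Koenigs coordinate, so that $\varphi k=\mu_0\varphi$. Koebe's distortion theorem gives $\varphi(z)=(z-z_*)(1+O(\lambda))$ on $g(\overline D)$. The functional equation extends $\varphi$ to a quasiconformal embedding of $\overline{D'}$, conformal off $\tilde f(\mathcal K)$, and
\begin{equation}\label{shape}
\varphi\tilde f=\mathrm{const}\cdot\bigl(G_t-G_t(\zeta_t)+O(\lambda)\bigr)(1+O(\lambda)).
\end{equation}
Hence $\varphi\tilde f(\mathcal K)$ lies in an annulus $\{\varrho\le|w|\le C_*\varrho\}$, with $C_*$ independent of $I$, $t$ and $\lambda$.

The image under $\varphi$ of the annulus between $C'$ and $C_2$ is a fundamental domain for $w\mapsto\mu_0w$. Push the standard conformal structure forward to it, and extend invariantly to the punctured plane. By the measurable Riemann mapping theorem with parameters \cite{AB}, this structure is straightened by a quasiconformal map $\Psi$ that fixes $0,1,\infty$ and depends continuously on $t$. Its dilatation is bounded in terms of $\tilde f$. We have $\Psi(\mu_0w)=\mu\Psi(w)$ for some $\mu$. The map $\psi=\Psi\varphi$ is conformal near the closed annulus, and $\psi k=\mu\psi$.

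Let $\mathcal L(w)=\log(\Psi(w)/w)$. The constant $\mathcal L(\mu_0w)-\mathcal L(w)$ is a branch of $\log(\mu/\mu_0)$, continuous in $t$. We claim it is bounded independently of $I$ and $\lambda$. By compactness of normalized quasiconformal maps, $\mathcal L$ has bounded oscillation on $\{\varrho/2\le|w|\le2C_*\varrho\}$. It is holomorphic on $\{C_*\varrho<|w|<\varrho/|\mu_0|\}$, so its means on the circles of radii $2C_*\varrho$ and $\varrho/(2|\mu_0|)$ agree. The latter mean differs from the mean at radius $\varrho/2$ by the constant in question, which proves the claim.

Thus a continuous branch of $\arg\mu$ equals $\arg G_t'(\zeta_t)+O(1)$, with a bound independent of $I$. Choose $t_1$ so small that this branch must vary by more than $2\pi$ on $I$. Then, for every sufficiently small $\lambda$, some $t\in I$ has $\mu>0$.

By \eqref{shape} and quasiconformal distortion, $\psi(C')$ lies in a round annulus whose ratio of radii stays bounded as $\lambda\to0$. Also $\mu=O(\lambda)$. So Lemma~\ref{realmult} gives $k=R_3R_4$ on $C'$. The map $g$ is holomorphic on $D$ and fixes $z_t$ with multiplier $\lambda>0$. Its Koenigs coordinate satisfies the same estimates, so the lemma gives $g=R_2R_1$ on $C$. Finally $f=k^{-1}g=R_4R_3R_2R_1$ on $C$, and hence near $C$.
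\end{proof}

To interpret the theorem, let $\Lambda$ now consist of oriented analytic Jordan curves on the sphere, with piecewise analytic paths. A tangent vector at $\Gamma$ is a normal velocity $iX$, and we identify it with the analytic vector field $X$ tangent to $\Gamma$. Diffeomorphisms of $\Gamma$ act faithfully on such fields.

\begin{thm}\label{hol}
The holonomy group of $\nabla$ at $\Gamma$ is the group of all orientation-preserving analytic diffeomorphisms of $\Gamma$. Each of its elements is the holonomy of a closed geodesic quadrilateral.
\end{thm}

\begin{proof}
For a family of parametrized curves $w(r,t,x)$ with Schwarz functions $S$, the formula of \cite[\S4]{CL1} reads
\[
\nabla_{S_r}S_t=\vec w_{rt}+\frac{\langle w_r,w_t\rangle\vec w_{xx}-\langle w_x,w_t\rangle\vec w_{rx}-\langle w_x,w_r\rangle\vec w_{tx}}{|w_x|^2}.
\]
Here $\langle\ ,\ \rangle$ is the Euclidean inner product, and $\vec\xi=\bar\xi-S_z\xi$ vanishes for $\xi$ tangent to the curve. The expression is symmetric in $r$ and $t$.

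Parametrize a path by normal motion, $w_t=ivw_x$ with $v$ real. For a real function $u(x)$, consider the family $w(t,x+iru(x))$. At $r=0$,
\[
w_r=iuw_x,\qquad w_{rt}=-uv_xw_x-uvw_{xx},\qquad \langle w_r,w_t\rangle=uv|w_x|^2,
\]
and the other two inner products vanish. Hence $\nabla_{S_t}S_r=0$. So parallel transport pushes tangent fields forward along the orthogonal trajectories of the moving curve; compare \cite[\S2.1]{LP}. In particular, every holonomy is an orientation-preserving analytic diffeomorphism.

In the annulus between two disjoint curves, the conformal images of concentric circles form a geodesic \cite[\S3]{CL1}. Its orthogonal trajectories are the radii, so parallel transport along it is given by the reflection between the two curves. Theorem~\ref{four}, with $C=C'=\Gamma$, now provides a geodesic quadrilateral with any prescribed holonomy.
\end{proof}

\begin{thebibliography}{99}

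\bibitem[Ahern-Gong]{AG}
P. Ahern and X. Gong, A complete classification for pairs of real analytic curves in the complex plane with tangential intersection, {\bf J. Dynam. Control Systems 11} (2005), 1--71.

\bibitem[Ahlfors-Bers]{AB}
L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, {\bf Ann. of Math. 72} (1960), 385--404.

\bibitem[Arnold]{Arnold}
V. I. Arnold, {\bf Geometrical Methods in the Theory of Ordinary Differential Equations}, Springer (1983).

\bibitem[Buff-Goncharuk]{BG}
X. Buff and N. Goncharuk, Complex rotation numbers, {\bf J. Mod. Dyn. 9} (2015), 169--190.

\bibitem[Calini-Langer I]{CL1}
A. Calini and J. Langer, Schwarz reflection geometry I: continuous iteration of reflection, arXiv:math/0106128.

\bibitem[Calini-Langer II]{CL2}
A. Calini and J. Langer, Schwarz reflection geometry II: local and global behavior of the exponential map, {\bf Experiment. Math. 16} (2007), 321--346.

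\bibitem[Lempert]{Lempert}
L. Lempert, The problem of complexifying a Lie group, {\bf Contemp. Math. 205} (1997), 169--176.

\bibitem[Lotay-Pacini]{LP}
J. D. Lotay and T. Pacini, Complexified diffeomorphism groups, totally real submanifolds and K\"ahler--Einstein geometry, arXiv:1506.04630.

\bibitem[Maibach-Peltola]{MP}
S. Maibach and E. Peltola, Complex deformations of the circle: group cohomology and Virasoro uniformization, arXiv:2605.20175.

\bibitem[Nakai]{Nakai}
I. Nakai, The classification of curvilinear angles in the complex plane and the groups of $\pm$ holomorphic diffeomorphisms, {\bf Ann. Fac. Sci. Toulouse Math. 7} (1998), 313--334.

\end{thebibliography}
\end{document}
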